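\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\deff}{d_{\rm eff}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Domain wall roughness at arbitrarily weak disorder in lattice-pinned ferroelectrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium shape of a two-dimensional ferroelectric domain wall is
studied in the presence of the crystal lattice, random-bond disorder and
long range dipolar interactions. Because dipolar forces raise its
effective dimension to $5/2$, such a wall has been predicted to stay flat
below a critical disorder strength. We prove that there is no such
threshold. For any lattice potential, temperature and wall orientation,
and for arbitrarily weak disorder $\lambda$, the mean square displacement
of a wall of size $L$ grows at least as $(\lambda^2\ln L)^{2/3}$. The
flat phase is also absent for random-field disorder. The predominance of
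disorder over the lattice, inferred from experiments on particular films,
thus holds at large scales for all parameters of the model. The roughness
exponent itself is not determined.
\end{abstract}
\maketitle

Vortex lattices \cite{blatter}, magnetic domain walls \cite{lemerle} and
many other elastic objects move in two kinds of potential: a periodic one
due to the host crystal and a random one due to its defects. The first
tends to make them flat and the second to make them rough. The outcome
decides whether a weak drive produces motion by the nucleation of
terraces \cite{miller} or by collective creep. The competition is
especially keen in ferroelectrics, whose walls are only a few unit cells
thick and couple strongly to the lattice. These walls also acquire bound
charge whenever they tilt away from the polar axis, which makes their
elasticity long ranged.

Paruch, Giamarchi and Triscone \cite{pgt} measured a roughness exponent
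$\zeta\approx0.26$ and a creep exponent $\mu\approx0.6$ in three
Pb(Zr,Ti)O$_3$ films. They concluded that the walls are two-dimensional
sheets governed by random-bond disorder, not by the lattice, with the
effective dimension $\deff=5/2$ produced by dipolar forces
\cite{nattermann83}. Later experiments found a range of exponents, again
attributed to disorder \cite{guyonnet,review}. Theory, however, has made
this conclusion conditional on the disorder being strong enough. With
short range elasticity a flat phase is expected for $d>2$
\cite{bouchaud,en98}. For $d=2$, Bovier and K\"ulske proved that rigid
solid-on-solid interfaces do not exist, without a rate of growth for the
width \cite{bk}. Dipolar walls without disorder are expected to be flat at
all temperatures \cite{mias}, and Emig and Nattermann predicted that they
remain so up to a disorder-driven roughening transition \cite{en98,en99}.
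The order of this transition was debated \cite{comment}, but to our
knowledge its existence has been neither proved nor refuted. Rigorous
results on integer-valued surfaces in a random force \cite{dhp}, and the
power law bounds of Ref.~\cite{dehp} for continuous surfaces, concern
short range elasticity. The latter also rest on a continuous shift
symmetry which the lattice destroys.

In this paper we prove that the predicted flat phase does not exist, and
we give an explicit diverging lower bound on the wall width. The idea is
that the stability of a flat wall is decided by its steps, which dipolar
forces stiffen only logarithmically. We use the shift and comparison
method of Refs.~\cite{bk,dehp}, together with a step which adapts to the
disorder on every scale. The second idea goes back to Binder
\cite{binder} and to Leighton and Shor \cite{ls}, and was developed for
the random-field Ising model by Ding and Wirth \cite{dw}. What is added
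here is a control of the Coulomb energy of the step, and an exact Gaussian
coupling which lets us insert it into the fully relaxed wall. No
correlation inequality is needed.

We measure lengths in lattice spacings and describe the wall by heights
$u_r$ above the sites $r=(x,y)$ of a square lattice, with $y$ the polar
axis. The energy is
\begin{align}
H&=\tfrac12(u,Au)-(f,u)+\sum_r\,[U(u_r)+V_r(u_r)],\label{H}\\
(u,Au)&=\sigma\sum_{\langle rr'\rangle}(u_r-u_{r'})^2
 +g\sum_{r,r'}\rho_r\,G(r-r')\,\rho_{r'}.\nonumber
\end{align}
Here $\sigma>0$, $g\ge0$, and $\rho_r=u_{r+\hat y}-u_r$ is proportional
to the bound charge. The Coulomb kernel $G$ may be any positive
semidefinite kernel with $|G(r)|\le1/(1+|r|)$. The choice
$G(q)\propto1/q$ gives the dipolar term $q_y^2/q$ of
Refs.~\cite{nattermann83,en99,pgt}. The lattice potential $U$ is any
continuous function of period 1. Alternatively, the heights may be
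restricted to integers, which is the limit of infinitely strong lattice
pinning. We allow two geometries. In the first, the heights are free in a
finite region and vanish outside it. In the second, the sample is a
periodic $N\times N$ square with $\sum_ru_r=0$. The forces $f_r$ are
nonrandom but otherwise arbitrary. They can represent an applied field,
or any frozen shape of the wall outside the free region, and hence any
orientation.

The disorder is built from independent unit Gaussian white noises
$X_r(t)$:
\begin{equation}
V_r(z)=\int X_r(t)\,e_z(t)\,dt,\quad e_z(t)=b(z-t)-b(-t).
\label{V}
\end{equation}
The subtraction only changes $H$ by a constant. For random-bond disorder,
$b$ is integrable and of bounded variation, with $\int b\ne0$ and
$\int b^2=\lambda^2>0$. For example, $b=\lambda{\bf 1}_{[0,1)}$ assigns
independent energies to different lattice planes. For random-field
disorder $b$ is $\lambda$ times the unit step, so that $V_r$ is a
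Brownian motion. We write $\langle\cdots\rangle$ for the thermal average
at temperature $T\ge0$, and $\E$ for the average over all quenched
variables. Since the elastic energy is confining, the free energy and all
moments used below are finite.

Let $p_r$ be the distribution of $u_r$ under both averages. Let $W_r^2$
be its variance, and let $Q_r$ be the largest probability that it gives
to an interval of unit length. In a flat phase $W_r$ would stay bounded,
and $Q_r$ would stay away from zero, as the wall grows. Our result is the
following. \emph{For random-bond disorder, every square of side $2L$,
$L\ge2$, in which the wall is free contains a site $r$ with}
\begin{equation}
\begin{gathered}
Q_r\le C\Lambda^{-1/3},\qquad 1+W_r^2\ge c\,\Lambda^{2/3},\\
\Lambda=\frac{\lambda^2\ln L}{(\sigma+g+\lambda)^2}.
\end{gathered}
\label{main}
\end{equation}
\emph{For random-field disorder it contains a site with}
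\begin{equation}
1+W_r^2\ge c\,\min\{\Lambda^2,\ln L\}.
\label{RF}
\end{equation}
Throughout, $c$ and $C$ are positive constants which depend only on the
shape $b/\lambda$. In particular they do not depend on $U$, $T$ or $f$.

These bounds apply directly to the correlation function of relative
displacements, $B(R)=\E\langle(u_{r+R}-u_r)^2\rangle$. In a periodic
sample with $f=0$ all sites are equivalent and
$N^{-2}\sum_RB(R)=2W_r^2$. The mean of $B$ therefore grows at least as
$(\ln N)^{2/3}$. The proof is unchanged if the mean height of every row
$y$ is fixed to zero. In that case $N^{-1}\sum_xB(x,0)=2W_r^2$, which
bounds the roughness along the direction probed in Ref.~\cite{pgt}.

A heuristic estimate explains the result. A straight step along $y$ is
neutral and costs of order $\sigma$ per unit length. Let it meander with
a slope $\theta$ on each of $K\sim\ln L$ length scales, always toward the
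more favorable side. Per unit length, it gains $\lambda\theta^{1/2}$ on
each scale. The squared slopes add up to $K\theta^2$, and the Coulomb
stiffness is of order $gK$, so the cost is $gK^2\theta^2$. For
$\theta=1/K$ this cost is bounded, while the total gain $\lambda\sqrt K$
diverges. This estimate treats the rest of the wall as perfectly flat.
The proof that follows makes no such assumption.

We first identify the disorder felt by a step on the relaxed wall. For an
integer $s$, put $\bar e_r(s)=\E\langle e_{u_r+s}\rangle$, and define,
with norms taken in $L^2(dt)$,
\begin{equation}
\chi_r=\|\bar e_r(0)-\bar e_r(\pm1)\|,\quad
\omega_r^2=\E\langle\|e_{u_r}-\bar e_r(0)\|^2\rangle .
\end{equation}
By Parseval's identity, for either sign,
\begin{equation}
\chi_r^2=\int\frac{dk}{2\pi}\,|\hat b(k)|^2\,
4\sin^2\!\frac k2\;|\hat p_r(k)|^2>0 .
\label{parseval}
\end{equation}
Thus $\chi_r$ can be small only if $p_r$ is spread over many lattice
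planes. Let $K$ be the largest integer with $K2^K\le L$, so that
$K\ge c\ln L$, and set $n=2^K$ and $\ell=Kn$. We may assume $K\ge16$,
since otherwise Eqs.~(\ref{main}) and (\ref{RF}) hold by the choice of
constants. Take a square $S$ of side $2\ell$ inside the given one. We
will show that $\chi=\min_S\chi_r$ and $\omega=\max_S\omega_r$ satisfy
\begin{equation}
\chi\sqrt K\le54\,\sigma+900\,g+12\,\omega .
\label{key}
\end{equation}

To construct the step, group the rows $0\le y<\ell$ into $n$ blocks,
labeled by $m=\lfloor y/K\rfloor$. For each level $j=1,\dots,K$, divide
the labels into the $n2^{-j}$ dyadic intervals
$I=\{i2^j,\dots,(i+1)2^j-1\}$. Each interval carries a tent
\[
t_I(m)=\min\{m-i2^j,\ (i+1)2^j-m\},\qquad m\in I,
\]
extended by zero. The tent has slope $\pm1$, height $2^{j-1}$, and sum
$4^{j-1}$. Given independent standard Gaussians $\xi_I$, the position of
the step is
\begin{equation}
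\phi(m)=-\sum_I{\rm sgn}(\xi_I)\,t_I(m),\qquad|\phi|<n .
\end{equation}
Each increment $D_m=\phi(m+1)-\phi(m)$ is a sum of $K$ independent signs,
so $\E D_m^2=K$. In the rows $0\le y<\ell$ define
\begin{equation}
s^0(x,y)=\begin{cases}
+1,&\phi(m)\le x<\phi(m)+2n,\\
-1,&3n\le x<5n,
\end{cases}
\end{equation}
and put $s^0=0$ elsewhere. The negative strip makes every row sum vanish,
so that the constraints of the periodic geometry are respected. The
deformation we use is
\[
s_r=\nu\,s^0(r-\tau).
\]
Here $\nu=\pm1$ is an independent fair sign, which ensures $\E s=0$. The
translation $\tau$ is independent and uniform over an $\ell\times\ell$
array, placed so that the rectangle $[-n,5n)\times[0,\ell)$ always lands
inside $S$.

The elastic cost of $s$ is of order $\ell$. Indeed, $s$ changes by one
unit across at most $4\ell+2\sum_m|D_m|+8n$ bonds, and is constant across
the others. The mean of this number is at most
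$4\ell+2n\sqrt K+8n\le5\ell$. The bound charges form three groups: the
kinks, and the two ends of the strips. The kinks following block $m$
carry a total absolute charge $2|D_m|$. Their Coulomb energy is at most
\[
\frac g2\sum_{m,m'}\frac{4|D_m||D_{m'}|}{1+K|m-m'|}\le6g\sum_mD_m^2 ,
\]
where we used $2|D_mD_{m'}|\le D_m^2+D_{m'}^2$ and
$\sum_{d=1}^n1/d\le K$. Its mean is at most $6g\ell$. Each end consists
of $4n$ unit charges in a row of length $6n$, with energy at most
$2gn[1+2\ln(6n+1)]\le4g\ell$. Because $G$ is positive semidefinite, the
energy of the three groups together is at most three times the sum of
their separate energies. Hence
\begin{equation}
\tfrac12\E(s,As)\le\left(\tfrac52\sigma+42g\right)\ell .
\label{cost}
\end{equation}

We next tie each $\xi_I$ to the disorder in the region where it moves the
step. For $I$ of level $j$, let $\phi_I$ be the part of $\phi$ due to
levels above $j$. Let $\Delta_I$ be the band of sites with $m\in I$ and
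$-2^j\le x-\phi_I(m)<2^j$. It contains $|\Delta_I|=2K4^j$ sites and
depends only on the $\xi_J$ with $J\supsetneq I$. It lies within
$-n\le x<n$, so on it $s^0$ is simply the indicator of $x\ge\phi(m)$.
The step itself stays inside the band, since $|\phi-\phi_I|<2^j$. Define
\begin{equation}
\psi_I(r,t)=\frac{{\bf 1}_{\Delta_I}(r-\tau)}{\sqrt{|\Delta_I|}}\,
v_r(t),\qquad v_r=\frac{\bar e_r(0)-\bar e_r(\nu)}{\chi_r}.
\end{equation}
These are unit vectors for the scalar product $(\cdot,\cdot)$ which sums
over $r$ and integrates over $t$. Two of them are orthogonal if their
intervals are disjoint. If the intervals are nested and $d$ levels apart,
the scalar product lies between 0 and $2^{-d}$. At distance $d$, an
interval has at most one ancestor and $2^d$ descendants. Schur's test
with weights $2^{j/2}$ therefore bounds the norm of the Gram matrix by
$1+2\sum_{d\ge1}2^{-d/2}<6$. With $\eta=1/3$, set
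\begin{equation}
M=\eta\sum_I\xi_I\psi_I,\qquad
\Gamma=\eta^2\sum_I\psi_I\otimes\psi_I .
\end{equation}
We have just shown that $0\le\Gamma\le1$.

Let $X'$ be a white noise independent of $(\xi,\nu,\tau)$. Given these
variables, let $Y$ be a centered Gaussian vector with covariance
$\Gamma-\Gamma^2$, independent of $X'$. We claim that
\begin{equation}
X=X'+M-\Gamma X'+Y
\label{coupling}
\end{equation}
is exactly a white noise. Given $(\xi,\nu,\tau)$, it is Gaussian with
mean $M$ and covariance $1-\Gamma$. For any test function $h$, then,
\[
\E e^{i(X,h)}=e^{-\|h\|^2/2}\,
\E\prod_Ie^{i\eta\xi_I(\psi_I,h)+\eta^2(\psi_I,h)^2/2}.
\]
Integrate over the $\xi_I$ from the finest level upward. Since $\psi_I$
depends only on $\nu$, $\tau$ and coarser levels, each factor averages
to 1, which proves the claim. Thus $X$ is an unbiased sample of the
disorder, to which the step is adapted. The shifted noise
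$\tilde X_r(t)=X'_r(t+s_r)$ is also white for every value of
$(\xi,\nu,\tau)$. It is therefore independent of these variables.

We can now compare the free energies $F[X]$ and $F[\tilde X]$. From here
until Eq.~(\ref{loss}), $\langle\cdots\rangle$ refers to the sample
$\tilde X$. Draw $u$ from its Gibbs measure, or take its ground state if
$T=0$, and use $u+s$ as a trial state for the sample $X$. An integer
shift changes neither the entropy nor the lattice energy. Write $e[u]$
for the collection of the functions $e_{u_r}$. The identity
$e_{z+s}(t)=e_z(t-s)+e_s(t)$ and the variational principle give
\begin{align*}
F[X]\le{}&F[\tilde X]+(A\langle u\rangle-f,s)+\tfrac12(s,As)+(X',e[s])\\
&+\big(M-\Gamma X'+Y,\ \langle e[u+s]\rangle\big).
\end{align*}
On averaging, the two free energies cancel, because both noises are
white. The term linear in $s$ vanishes, because $s$ has zero mean and is
independent of $\tilde X$. The terms $(X',e[s])$ and
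$(Y,\langle e[u+s]\rangle)$ have zero mean as well. We are left with
\begin{equation}
-\E\big(M,\bar e[s]\big)\le\tfrac12\E(s,As)
+\big|\E\big(\Gamma X',\langle e[u+s]\rangle\big)\big| ,
\label{balance}
\end{equation}
where $\bar e[s]$ has components $\bar e_r(s_r)$. The left side is the
energy gained by the step. The last term accounts for the relaxation of
the wall to those modes of the disorder that were used to steer it.

To evaluate the gain, note that $s_r\in\{0,\nu\}$ on $\Delta_I+\tau$, so
that
\[
\int v_r\,\bar e_r(s_r)\,dt=\int v_r\,\bar e_r(0)\,dt
-\chi_r\,s^0(r-\tau).
\]
The first term and the band $\Delta_I$ do not depend on $\xi_I$, so this
term drops out after multiplication by $\xi_I$ and averaging. With all
other variables fixed, $s^0$ on $\Delta_I$ is nondecreasing in $\xi_I$.
Each site therefore contributes a nonnegative amount to the gain, and we
may replace $\chi_r$ by its minimum $\chi$. Counting sites row by row,
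\[
\sum_{r\in\Delta_I}s^0(r)=K\sum_{m\in I}\,[2^j+\phi_I(m)-\phi(m)] .
\]
The mean of $\xi_I$ times this sum is $K4^{j-1}\sqrt{2/\pi}$. Adding up
all intervals, we find the same contribution from every level:
\begin{align}
-\E\big(M,\bar e[s]\big)&\ge\eta\chi\sum_{j=1}^Kn2^{-j}\,
\frac{K4^{j-1}\sqrt{2/\pi}}{\sqrt{2K4^j}}\nonumber\\
&=\frac{\eta\,\chi\,\ell\sqrt K}{4\sqrt\pi}.
\label{gain}
\end{align}

The relaxation term has no such factor $\sqrt K$, because the levels add
in quadrature. Let $\tilde\Gamma$ be defined like $\Gamma$, with
$\psi_I(r,t+s_r)$ in place of $\psi_I(r,t)$. Then
\[
\big(\Gamma X',\langle e[u+s]\rangle\big)
=\big(\tilde\Gamma\tilde X,\langle e[u]\rangle\big)+\big(\Gamma X',e[s]\big),
\]
and the last term has zero mean. Since $\tilde\Gamma$ is independent of
$\tilde X$, it may be replaced by $\bar\Gamma=\E\tilde\Gamma$ in the
average. We may also subtract from $\langle e[u]\rangle$ its mean. The
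Cauchy-Schwarz inequality then bounds the relaxation term by
\[
\|\bar\Gamma\|_{\rm HS}\Big(\sum_{r\in S}\omega_r^2\Big)^{1/2}
\le2\ell\omega\,\|\bar\Gamma\|_{\rm HS},
\]
where $\|\cdot\|_{\rm HS}$ is the Hilbert-Schmidt norm. The $(r,r')$
block of $\bar\Gamma$ has Hilbert-Schmidt norm at most
$\eta^2\sum_j\kappa_j(r,r')$, with
\[
\kappa_j(r,r')=\E\sum_{I\ {\rm of\ level}\ j}
\frac{{\bf 1}_{\Delta_I}(r-\tau)\,{\bf 1}_{\Delta_I}(r'-\tau)}{|\Delta_I|}.
\]
The average over $\tau$ gives $\kappa_j\le n2^{-j}/\ell^2$, while
$\sum_{r,r'}\kappa_j=2\ell\,2^j$. For $j\ge j'$ it follows that
$\sum_{r,r'}\kappa_j\kappa_{j'}\le(2/K)\,2^{j'-j}$. Since
$\sum_{j,j'}2^{-|j-j'|}\le3K$, we obtain
$\|\bar\Gamma\|_{\rm HS}^2\le6\eta^4$, and so
\begin{equation}
\big|\E\big(\Gamma X',\langle e[u+s]\rangle\big)\big|
\le2\sqrt6\,\eta^2\ell\,\omega .
\label{loss}
\end{equation}
Inserting Eqs.~(\ref{cost}), (\ref{gain}) and (\ref{loss}) into
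Eq.~(\ref{balance}) proves Eq.~(\ref{key}).

It remains to convert Eq.~(\ref{key}) into a bound on the width. For
random-bond disorder $\omega\le\lambda$, so some site has
$\chi_r/\lambda\le C\Lambda^{-1/2}$. Moreover $|\hat b(k)|\ge c\lambda$
on an interval $|k|\le k_1\le1$ fixed by the shape of $b$. Esseen's
inequality \cite{petrov} states that
$Q_r\le Ck_1^{-1}\int_{-k_1}^{k_1}|\hat p_r|\,dk$. For $|k|\le k_0$ we
use $|\hat p_r|\le1$. For the remaining $k$ we use the Cauchy-Schwarz
inequality and Eq.~(\ref{parseval}). This gives, for any $k_0>0$,
\[
Q_r\le C\left(k_0+\frac{\chi_r}{\lambda\sqrt{k_0}}\right).
\]
The choice $k_0=(\chi_r/\lambda)^{2/3}$ yields the first bound in
Eq.~(\ref{main}). The second follows from Chebyshev's inequality, which
gives $(4W_r+1)Q_r\ge3/4$.

For random-field disorder, let $Z=1+\max_SW_r^2$. We have
$|\hat p_r(k)|\ge1-k^2W_r^2/2\ge1/2$ for $|k|\le Z^{-1/2}$, and
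$|\hat b|^2=\lambda^2/k^2$. Equation (\ref{parseval}) then gives
$\chi\ge c\lambda Z^{-1/4}$. Also $\|e_z-e_{z'}\|^2=\lambda^2|z-z'|$,
which gives $\omega\le\lambda Z^{1/4}$. Equation (\ref{key}) becomes
\[
c\lambda Z^{-1/4}\sqrt K\le\sigma+g+\lambda Z^{1/4},
\]
and Eq.~(\ref{RF}) follows. This completes the proof.

These results show where the argument from the effective dimension fails.
The value $\deff=5/2$ describes smooth deformations, for which
$q_y\sim q_x^{3/2}$. A wall locked to the lattice deforms by steps
instead. Their Coulomb stiffness grows too slowly to resist a disorder
which acts on all scales. By Eq.~(\ref{main}), a wall cannot keep a
finite probability of lying on a given plane beyond a length $L^*$ with
\begin{equation}
\ln L^*\lesssim(\sigma+g+\lambda)^2/\lambda^2 .
\end{equation}
The roughening transition of Refs.~\cite{en98,en99} can therefore survive
in two dimensions only as a crossover. Likewise, the lattice cannot
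produce an equilibrium plateau of $B$ that extends to arbitrarily large
distances. Because the bounds do not involve $f$, this holds for all wall
orientations, including the crystal axes where lattice pinning is
strongest.

We stress the limits of the result. It is a lower bound, and it does not
establish the power law $B\propto L^{2\zeta}$ expected beyond the
crossover. Nor have we shown that the dependence of $L^*$ on $\lambda$ is
optimal. For comparison, the corresponding length in the planar
random-field Ising model without dipolar forces satisfies
$\ln L^*\sim\lambda^{-4/3}$ \cite{dw}. Finally, the films of
Ref.~\cite{pgt} are only about 100 to 200 unit cells thick. The bounds
therefore put no numerical constraint on the exponents measured there.
They concern thick samples and the phase diagram.

In conclusion, we have proved that a two-dimensional domain wall with
dipolar interactions is roughened by any amount of Gaussian random-bond
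or random-field disorder, whatever the temperature and the strength of
the lattice potential. The disorder threshold previously predicted for
such walls is zero. The identification of disorder as the source of
roughness in ferroelectric films thus extends, at large scales, to the
whole phase diagram of the model.

\begin{thebibliography}{99}
\bibitem{blatter} G. Blatter \emph{et al.}, Rev. Mod. Phys. {\bf 66}, 1125 (1994).
\bibitem{lemerle} S. Lemerle \emph{et al.}, Phys. Rev. Lett. {\bf 80}, 849 (1998).
\bibitem{miller} R. C. Miller and G. Weinreich, Phys. Rev. {\bf 117}, 1460 (1960).
\bibitem{pgt} P. Paruch, T. Giamarchi, and J.-M. Triscone, Phys. Rev. Lett. {\bf 94}, 197601 (2005).
\bibitem{nattermann83} T. Nattermann, J. Phys. C {\bf 16}, 4125 (1983).
\bibitem{guyonnet} J. Guyonnet, E. Agoritsas, S. Bustingorry, T. Giamarchi, and P. Paruch, Phys. Rev. Lett. {\bf 109}, 147601 (2012).
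\bibitem{review} P. Paruch and J. Guyonnet, C. R. Physique {\bf 14}, 667 (2013).
\bibitem{bouchaud} J.-P. Bouchaud and A. Georges, Phys. Rev. Lett. {\bf 68}, 3908 (1992).
\bibitem{en98} T. Emig and T. Nattermann, Phys. Rev. Lett. {\bf 81}, 1469 (1998).
\bibitem{bk} A. Bovier and C. K\"ulske, J. Stat. Phys. {\bf 83}, 751 (1996).
\bibitem{mias} G. I. Mias and S. M. Girvin, Phys. Rev. B {\bf 72}, 064411 (2005).
\bibitem{en99} T. Emig and T. Nattermann, Eur. Phys. J. B {\bf 8}, 525 (1999), Sec.~6.2; arXiv:cond-mat/9808318.
\bibitem{comment} A. Hazareesing and J.-P. Bouchaud, arXiv:cond-mat/9810097; T. Emig and T. Nattermann, arXiv:cond-mat/9810367.
\bibitem{dhp} P. Dario, M. Harel, and R. Peled, arXiv:2101.02199.
\bibitem{dehp} B. Dembin, D. Elboim, D. Hadas, and R. Peled, arXiv:2401.06768.
\bibitem{binder} K. Binder, Z. Phys. B {\bf 50}, 343 (1983).
\bibitem{ls} T. Leighton and P. Shor, Combinatorica {\bf 9}, 161 (1989).
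\bibitem{dw} J. Ding and M. Wirth, Duke Math. J. {\bf 172}, 1781 (2023).
\bibitem{petrov} V. V. Petrov, \emph{Limit Theorems of Probability Theory} (Oxford University Press, 1995), Chap.~1.
\end{thebibliography}
\end{document}
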